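\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\bdc}{\overline{dc}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tdet}{det}
\DeclareMathOperator{\tperm}{perm}

\begin{document}

\title[Dual varieties and the rigidity of determinants]
{Degenerate duals and the rigidity of determinants: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg, Manivel and Ressayre proved that the orbit closure of $\tdet_n$ is an irreducible component of the variety of hypersurfaces of degree $n$ in $N=n^2$ variables whose dual has dimension at most $k=2n-2$. We find the exact range of $k$ and $N$ in which this rigidity holds. For $N\ge5$, the linear determinants form a component if and only if $2n-2\le k\le \min(4n-6,N-3)$. For larger $k$ we compute the span of the tangent cone. We also lower the degree of the local equations of the orbit closure from $2n(n-1)$ to $n^2+1$, and give explicit local equations for determinantal hypersurfaces in any number $N\ge 5$ of variables.
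\end{abstract}

\maketitle

\section{Introduction}

An old question in projective geometry asks which forms of degree $n$ are determinants of $n\times n$ matrices of linear forms. Let $W=\CC^N$ and let $M_n$ be the space of complex $n\times n$ matrices, with $n\ge2$. To $A\in\Hom(W,M_n)$ attach the form $P_A=\tdet_n\circ A$, and let
$$Det_{n,N}\subset \PP(S^nW^*)$$
be the closure of the set of all $[P_A]$. For $N\le3$ this is the whole space \cite{Dickson}. For $N=n^2$ it is the orbit closure $\overline{GL_{n^2}\cdot[\tdet_n]}$ of Mulmuley and Sohoni \cite{MS}.

Write $Z(P)\subset\PP W$ for the hypersurface of a form $P$, and $Z(P)^*$ for its dual variety. Let $Dual_{k,n,N}$ be the closure of the set of irreducible forms of degree $n$ with $\dim Z(P)^*\le k$. The main geometric result of Landsberg, Manivel and Ressayre \cite[\S3.1]{LMR} is that $Det_{n,n^2}$ is an irreducible component of $Dual_{2n-2,n,n^2}$, cut out near $[\tdet_n]$ by explicit equations of degree $2n(n-1)$. Their proof decomposes a tangent space under the stabilizer of $\tdet_n$. It therefore uses all $n^2$ variables, and it treats only deformations that keep the dimension of the dual fixed. We relax both restrictions as far as possible.

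\begin{theorem}\label{range}
Let $N\ge5$. The variety $Det_{n,N}$ is an irreducible component of $Dual_{k,n,N}$ if and only if
$$2n-2\le k\le \min(4n-6,\;N-3).$$
\end{theorem}

So $2n+1$ variables suffice, and this is the least number for which a general determinant has a degenerate dual. Moreover, for $n\ge3$, a small deformation of $\tdet_n$ that leaves the orbit makes the dimension of the dual jump from $2n-2$ to at least $4n-5$.

This is the first of a series of jumps, one for each size of minor. Let $I_j(A)$ be the ideal generated by the $j\times j$ minors of $A$, with $I_0(A)=(1)$. Tangent cones are taken as sets.

\begin{theorem}\label{cone}
Let $2n-2\le k\le N-3$, and let $j\ge0$ be the least integer with $j^2\ge n^2-1-k$. For general $A$, the tangent cone at $P_A$ to the affine cone over $Dual_{k,n,N}$ spans exactly the degree $n$ part of $I_j(A)$.
\end{theorem}

We next turn to equations. Call a set of homogeneous polynomials on $S^nW^*$ a set of \emph{local equations} for $Det_{n,N}$ if the scheme it defines coincides with $Det_{n,N}$ near a general point of $Det_{n,N}$.

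\begin{theorem}\label{equations}
Let $n\ge3$.
\begin{enumerate}
\item For every $N\ge 2n+1$, the equations of degree $2n(n-1)$ constructed in \cite{LMR} are local equations for $Det_{n,N}$.
\item The orbit closure $\overline{GL_{n^2}\cdot[\tdet_n]}$ has explicit local equations of degree $n^2+1$. They form one irreducible $SL_{n^2}$-module, of highest weight $(n^3-2n^2+n-2)\omega_1+\omega_2$.
\item For every $N\ge5$, the variety $Det_{n,N}$ has explicit local equations of degree $O(n^4)$, each depending only on the restriction of the form to a five-dimensional subspace.
\end{enumerate}
\end{theorem}

The bound on $N$ in (1) is optimal, since those equations are identically zero for $N\le 2n$.

Theorem \ref{range} also gives a gap in the border determinantal complexity $\bdc$. For $n\ge 3$, no form of degree $n$ close to $\tdet_n$ satisfies $n<\bdc<2n-1$ (Corollary \ref{gap}).

\medskip
The proofs of Theorems \ref{range} and \ref{cone} follow a principle from the specialization theory of conormal varieties \cite{Kleiman}: a limit of dual varieties may contain the dual of a singular stratum of the special member. Such specializations were recently applied to border complexity in \cite{Sh1}. We prove the case we need directly. For Theorem \ref{equations}(1) we start from the first order identity of \cite[\S3.3]{LMR}. We then replace the representation theory used there by a study of the points where a fiber of the Gauss map meets the singular locus, a classical theme (see \cite{FP}). The boundary of the orbit, which plays no role here, is studied further in \cite{HL,Sh2}.

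The paper \cite{LMR} also proves $\bdc(\tperm_m)\ge m^2/2$, extending \cite{MR}. That bound has since been raised to $\Omega(m^3)$ \cite{OAI}. Superpolynomial arithmetic circuit lower bounds, separating $\mathbf{VP}$ from $\mathbf{VNP}$, were presented by Anthropic and OpenAI in November 2026; see the account in \cite{NC}. We do not improve these lower bounds for the permanent. Our results are local: we do not classify the other components of $Dual_{k,n,N}$. Nor do we know whether the degree $n^2+1$ is minimal.

\section{Determinantal hypersurfaces and their duals}

\subsection{The rank of the Gauss map}

For a nonzero form $P$, let $g(P)$ be the maximal rank of the differential of the Gauss map $[w]\mapsto[dP_w]$ at the points of $Z(P)$ where $dP_w\ne0$. Set $g(P)=-1$ if there is no such point. If $P$ is irreducible, then $g(P)=\dim Z(P)^*$. In that case Katz's formula \cite{GKZ} gives $g(P)=\rank H_{P,w}-2$ for general $[w]\in Z(P)$. Here $H_{P,w}$ is the matrix of second derivatives of $P$ at $w$, which we also view as a quadratic form.

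\begin{lemma}\label{open}
If $[P]\in Dual_{k,n,N}$, then $g(P)\le k$. The converse holds when $P$ is irreducible.
\end{lemma}

\begin{proof}
Consider the pairs $([P],[w])$ in the universal hypersurface at which $dP_w\neq0$ and the Gauss map has rank greater than $k$. They form a Zariski open subset. The projection to $\PP(S^nW^*)$ is flat, hence open, so $\{g\le k\}$ is closed. It contains the forms whose closure is $Dual_{k,n,N}$. The converse is the definition.
\end{proof}

\subsection{Linear sections of the rank strata}

Fix $0\le r<n$ and put $c=n-r$. The variety $\Sigma_r\subset M_n$ of matrices of rank at most $r$ is irreducible of codimension $c^2$. Its ideal is generated by the minors of size $r+1$, and its coordinate ring is Cohen--Macaulay \cite{BV}. Write
$$M=\begin{pmatrix}M'&B\\ C&D\end{pmatrix},\qquad S=D-CM'^{-1}B\in M_c,$$
where $M'$ has size $r$ and is assumed invertible. For $r=0$ we read $\det M'=1$ and $S=M$. On this open set, $\Sigma_r$ is defined by $S=0$, and
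\begin{equation}\label{schur}
\det M=\det M'\,\det S,\qquad
dS=\begin{pmatrix}-CM'^{-1}&I\end{pmatrix}\,dM\,\begin{pmatrix}-M'^{-1}B\\ I\end{pmatrix}.
\end{equation}

Given $A$, let $Y_r\subset\PP W$ be the projectivization of $A^{-1}(\Sigma_r)$. Thus $Y_{n-1}=Z(P_A)$. We write $Y=Y_{n-2}$.

\begin{lemma}\label{strata}
Let $A$ be general. Then $A$ is transverse to each rank stratum at every nonzero point of $W$. If $N>c^2$, the following also hold.
\begin{enumerate}
\item $Y_r$ is nonempty of pure codimension $c^2$, and is irreducible if $N\ge c^2+2$. The minor $\det M'$ vanishes on no component of $Y_r$.
\item The ideal of $Y_r$ is $I_{r+1}(A)$.
\item The dual of each component of $Y_r$ has dimension
$$\kappa_r:=\min(n^2-r^2-1,\;N-2).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $N\le n^2$, so that $A$ identifies $W$ with a general subspace of $M_n$. Transversality and (1) follow from Bertini's theorems. The ring $\CC[W]/I_{r+1}(A)$ is a quotient of $\CC[\Sigma_r]$ by a regular sequence of linear forms, so it is Cohen--Macaulay. It has positive dimension, and it is generically reduced by transversality. Hence it is reduced, which is (2).

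The dual of a variety of codimension $c^2$ has dimension $c^2-1+\rho$. Here $\rho$ is the rank of the second fundamental form at a general point, in a general conormal direction \cite{GKZ}. For $\PP\Sigma_r$ at the point $M'=I$, $B=C=D=0$, these forms are $\tr(\Lambda CB)$ with $\Lambda\in M_c$, so $\rho=2rc$.

For a general linear section through this point, the form is restricted to a general subspace of dimension $N-1-c^2$ of the tangent space. Its rank becomes $\min(2rc,N-1-c^2)$. The triples consisting of a smooth point, a conormal direction and a linear space through the point form an irreducible variety. So this is the value of $\rho$ on each component of a general section. Since $c^2+2rc=n^2-r^2$, we get (3).

If $N>n^2$, then $A$ is surjective and $A^{-1}(\Sigma_r)\simeq\Sigma_r\times\ker A$. All the assertions follow from the corresponding facts on $\Sigma_r$. For $r=0$, the space $Y_0=\PP(\ker A)$ is linear and its dual has dimension $n^2-1$.
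\end{proof}

The case $r=n-1$ shows that for $N\geq3$ a general $P_A$ is irreducible, with
\begin{equation}\label{dualdet}
\dim Z(P_A)^*=\min(2n-2,\,N-2).
\end{equation}
In particular $Det_{n,N}\subset Dual_{2n-2,n,N}$.

The differential of $A\mapsto P_A$ sends $\dot A$ to $\tr(\adj(A)\dot A)$. Its image $T_A$ is thus the degree $n$ part of $I_{n-1}(A)$. For general $A$, generic smoothness shows that $T_A$ is the affine tangent space to $Det_{n,N}$ at $[P_A]$. If also $N\ge5$, Lemma \ref{strata}(2) gives
\begin{equation}\label{TA}
T_A=\{\pi\in S^nW^*\mid \pi \text{ vanishes on }Y\}.
\end{equation}

We will use the following criterion. Suppose that some equations vanish on $Det_{n,N}$, and that for general $A$ the affine Zariski tangent space at $[P_A]$ of their scheme lies in $T_A$. Then they are local equations. Indeed, the dimension of the scheme at $[P_A]$ is then at least that of its tangent space. So the scheme is smooth there, of the same dimension as $Det_{n,N}$.

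\subsection{Adding a padded minor}

The next lemma shows that our bounds are attained.

\begin{lemma}\label{example}
Let $0\le r<n$, let $\mu$ be an $r\times r$ minor of $A$, and let $\ell\in W^*$. If $P=P_A+\ell^{\,n-r}\mu$ is irreducible, then $\dim Z(P)^*\le n^2-r^2-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{open} it suffices to treat general $A$, so we may assume $\mu\ne0$. After permuting rows and columns and rescaling $\ell$, the form $\pm P$ is the pull-back under $(A,\ell):W\to M_n\oplus\CC$ of
$$\tilde P=\det M+z^c\det M'=\det M'\,(\det S+z^c).$$
At a zero of $\tilde P$ with $\det M'\ne0$, formula \eqref{schur} shows that $d\tilde P$ is proportional to $\tr(\Xi\,dM)+\zeta\,dz$, where
$$\Xi=\begin{pmatrix}-M'^{-1}B\\ I\end{pmatrix}\adj(S)\begin{pmatrix}-CM'^{-1}&I\end{pmatrix},
\qquad \zeta=cz^{c-1}.$$
The lower right block of $\Xi$ is $\Xi''=\adj S$, and $\det S=-z^c$. Hence $(\Xi,\zeta)$ lies in the cone
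$$\rank\Xi\le c,\qquad \det\Xi''=(-1)^{c-1}(\zeta/c)^c .$$
This cone is finite over the variety of matrices of rank at most $c$, so it has dimension $n^2-r^2$.

Since $P$ is irreducible of degree $n>r$, the minor $\mu$ is nonzero at a general point of $Z(P)$. The cone over $Z(P)^*$ therefore lies in the closure of a linear image of the cone above.
\end{proof}

\section{Deformations of the determinant}

\subsection{Statement of the main result}

Theorem \ref{range} will follow from this local statement.

\begin{theorem}\label{main}
Let $N\ge5$, let $k\le\min(4n-6,N-3)$, and let $A$ be general. Then every point of $Dual_{k,n,N}$ sufficiently close to $[P_A]$ is of the form $[P_{A'}]$.
\end{theorem}

The bound on $k$ says exactly that $k<\kappa_{n-2}$, the dimension of the dual of the singular locus $Y$. By \eqref{TA}, a deformation transverse to $Det_{n,N}$ moves the hypersurface off $Y$. We will show that its tangent hyperplanes then approach all the hyperplanes tangent to a component of $Y$.

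\subsection{Moving off a rank stratum}

\begin{proposition}\label{key}
Let $A$ be general, let $0\le r<n$, and suppose $N>(n-r)^2$. Consider a family
$$P_t=P_{A_t}+t^e\pi_t,\qquad e\ge1,\quad A_0=A,$$
where $A_t\in\Hom(W,M_n)$ and $\pi_t\in S^nW^*$ are holomorphic near $t=0$. If $\pi_0$ does not vanish identically on $Y_r$, then $g(P_t)\ge\kappa_r$ for all small $t\ne0$.
\end{proposition}

\begin{proof}
Let $M'(x,t)$ and $S(x,t)$ be the upper left block and the Schur complement of $A_t(x)$. By Lemma \ref{strata}(1), we can choose $[y]\in Y_r$ with $\pi_0(y)\ne0$ and $\det M'(y,0)\ne0$.

By transversality, the $c^2$ entries of $S(\cdot,0)$ have independent differentials at $y$. Complete them to a system of local coordinates by linear functions $u=(u_1,\dots,u_{N-c^2})$. Then $(u,S(\cdot,t))$ is a system of coordinates near $y$ for every small $t$. Its inverse $x(u,S,t)$ is holomorphic in all its arguments, and $u\mapsto x(u,0,0)$ parametrizes the cone over $Y_r$ near $y$.

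Now substitute
$$t=\tau^c,\qquad S=\tau^e\sigma,\qquad x=x(u,\tau^e\sigma,\tau^c).$$
By \eqref{schur} we have $P_t(x)=\tau^{ce}G(u,\sigma,\tau)$, where
$$G=\det M'(x,t)\,\det\sigma+\pi_t(x).$$
The function $G$ is holomorphic near every point $(u,\sigma,0)$ with $u$ close to $u(y)$. Also
$$G(u,\sigma,0)=a(u)\det\sigma+b(u),$$
where $a$ and $b$ do not vanish. Let $\Gamma_\tau$ be the hypersurface $G(\cdot,\cdot,\tau)=0$. On $\Gamma_0$ the matrix $\sigma$ is invertible, so $\partial G/\partial\sigma\ne0$. Near any point of $\Gamma_0$, the $\Gamma_\tau$ therefore form a holomorphic family of smooth hypersurfaces.

For $\tau\ne0$, the functions $(u,\sigma)$ are local coordinates on $W$, in which $\Gamma_\tau$ is the cone over $Z(P_t)$. The chain rule gives $dP_t=\tau^{(c-1)e}\gamma$, with
$$\gamma(u,\sigma,\tau)=\sum_{i,j}\frac{\partial G}{\partial\sigma_{ij}}\,d_xS_{ij}
+\tau^e\sum_i\frac{\partial G}{\partial u_i}\,du_i\ \in W^*.$$
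This covector is holomorphic at $\tau=0$, where it equals
$$a(u)\,\tr\big(\adj(\sigma)\,d_xS\big),\qquad x=x(u,0,0),\quad t=0.$$
On $\Gamma_0$, this is a nonzero conormal vector to the cone over $Y_r$.

When $\sigma$ runs through the matrices with a given nonzero determinant, $[\adj\sigma]$ runs through all of $PGL_c$. So $[\gamma](\Gamma_0)$ is the image in $\PP W^*$ of a nonempty open subset of the projectivized conormal bundle of $Y_r$. By Lemma \ref{strata}(3), the differential of $[\gamma]:\Gamma_0\to\PP W^*$ has rank $\kappa_r$ at some point.

By semicontinuity, for every small $\tau$ the map $[\gamma]:\Gamma_\tau\to\PP W^*$ has rank at least $\kappa_r$ at some point. For $\tau\neq0$, this map is the Gauss map of $P_t$.
\end{proof}

\subsection{Components and tangent cones}

Write $\widehat D_k\subset S^nW^*$ for the affine cone over $Dual_{k,n,N}$.

\begin{proof}[Proof of Theorem \ref{main}]
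Choose a complement $V$ to $T_A$ in $S^nW^*$. The map
$$\Psi:\Hom(W,M_n)\times V\to S^nW^*,\qquad (A',\pi)\mapsto P_{A'}+\pi,$$
is a submersion at $(A,0)$. So it is enough to show that $\Psi^{-1}(\widehat D_k)$ lies in $\{\pi=0\}$ near $(A,0)$.

If it does not, then $\Psi^{-1}(\widehat D_k)$ contains a holomorphic arc through $(A,0)$ that is not contained in $\{\pi=0\}$. Write this arc as $(A_t,t^e\pi_t)$, with $\pi_0\in V$ nonzero. By \eqref{TA}, $\pi_0$ does not vanish on $Y$. Proposition \ref{key} with $r=n-2$ gives
$$g(P_{A_t}+t^e\pi_t)\ge\min(4n-5,N-2)>k$$
for small $t\ne0$. This contradicts Lemma \ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
In the stated range, $Det_{n,N}\subset Dual_{k,n,N}$ by \eqref{dualdet}. The two varieties agree near a general $[P_A]$ by Theorem \ref{main}. Hence $Det_{n,N}$ is a component. Three cases remain.

If $k\ge N-2$, then $Dual_{k,n,N}$ is the whole space. On the other hand, all members of $Det_{n,N}$ are singular, because $N\ge5$.

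If $k<\min(2n-2,N-2)$, then $Det_{n,N}\not\subset Dual_{k,n,N}$, by \eqref{dualdet} and Lemma \ref{open}.

Finally let $k\ge4n-5$. Let $\mu(A)$ be the upper left minor of size $n-2$, and let $\mathcal X$ be the closure of the set of all $[P_A+\ell^2\mu(A)]$. It is irreducible and contains $Det_{n,N}$, so its general member is an irreducible form. Lemma \ref{example} gives $\mathcal X\subset Dual_{4n-5,n,N}$. For general $A$ and $\ell$, the variety $\mathcal X$ contains the line through $[P_A]$ in the direction $\ell^2\mu(A)$. This direction is not in $T_A$, by \eqref{TA} and Lemma \ref{strata}(1). So $\mathcal X$ strictly contains $Det_{n,N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Since $k\ge 2n-2$, we have $j\le n-1$. Let $\mu$ be a $j\times j$ minor of $A$ and let $\ell\in W^*$. For small $t$, the form $P_A+t\ell^{n-j}\mu$ is irreducible. It lies in $\widehat D_k$ by Lemma \ref{example}, because $n^2-j^2-1\le k$. So the tangent cone contains the forms $\ell^{n-j}\mu$, and these span the degree $n$ part of $I_j(A)$.

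For the other inclusion we may assume $j\ge1$. Put $r=j-1$ and $c=n-r$. The minimality of $j$ and the bound $k\le N-3$ give $k<\kappa_r$. Moreover
$$N\ge k+3\ge n^2-j^2+2=(c-1)(2n-c+1)+2\ge c^2+1 .$$
Every nonzero vector of the tangent cone is the leading coefficient $\pi_0$ of a holomorphic arc $P_A+t^e\pi_t$ in $\widehat D_k$. By Proposition \ref{key} and Lemma \ref{open}, $\pi_0$ vanishes on $Y_r$. So $\pi_0\in I_j(A)$ by Lemma \ref{strata}(2).
\end{proof}

\subsection{A consequence regarding border complexity}

For $P\in S^nW^*$, let $\bdc(P)$ be the least $s\geq n$ such that $[z^{s-n}P]\in Det_{s,N+1}$, where $z$ is a new variable.

\begin{corollary}\label{gap}
Let $N\ge4n-3$ and let $A$ be general. Every $P\in S^nW^*$ sufficiently close to $P_A$ either is an $n\times n$ determinant of linear forms, or satisfies $\bdc(P)\ge2n-1$.
\end{corollary}

\begin{proof}
Such a $P$ is irreducible. If it is not of the form $P_{A'}$, Theorem \ref{main} with $k=4n-6$ gives $g(P)\ge4n-5$. Hence $g(z^{s-n}P)\ge4n-5$ for all $s\geq n$. Since $Det_{s,N+1}\subset Dual_{2s-2,s,N+1}$, Lemma \ref{open} gives $2\,\bdc(P)-2\ge4n-5$.
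\end{proof}

For $n\ge3$ this applies to $\tdet_n$ itself, since a general $A$ is invertible when $N=n^2$.

\section{Local equations}

In this section $n\ge3$ and $\ep^2=0$. The three subsections prove the three parts of Theorem \ref{equations}, each by the criterion stated after \eqref{TA}.

\subsection{The Zariski tangent space and the Gauss fibers}

Let $N\ge2n+1$. We first recall the equations of \cite{LMR}. For a subspace $F\subset W$ of dimension $2n+1$ with a chosen basis, put $Q_F(P)=\det(H_P|_F)$. By Katz's formula, a general $P_A$ divides $Q_F(P_A)$. The quotient has degree $m=2n^2-4n-2$. The equations are
\begin{equation}\label{LMReq}
P(x)^{m+2}\cdot\Big(\text{coefficient of $t^{m+1}$ in }\ \frac{Q_F(P)(x+ty)}{P(x+ty)}\Big)=0,
\end{equation}
for all $F$ and all $x,y\in W$. They are polynomials of degree $2n(n-1)$ in $P$.

Let $P=P_A$ be general, and suppose that $P+\ep\pi$ satisfies \eqref{LMReq}. We must show that $\pi$ vanishes on $Y$.

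All derivatives of order $m+1$ of $Q_F(P+\ep\pi)/(P+\ep\pi)$ vanish, so this quotient is a polynomial. Thus
\begin{equation}\label{first}
Q_F(P+\ep\pi)=(P+\ep\pi)(R_F+\ep R'_F),\qquad R_F=Q_F(P)/P .
\end{equation}

Let $Z^\circ$ be the set of $w\in W$ with $\rank A(w)=n-1$ and $\rank H_{P,w}=2n$. It is dense and open in the cone over $Z(P)$. Take $w\in Z^\circ$ and a nonzero $X\in\ker H_{P,w}$. Let $F'$ be a complement to $\ker H_{P,w}$, and put $F=F'\oplus\CC X$. The coefficient of $\ep$ in \eqref{first}, evaluated at $w$, reads
$$\det(H_{P,w}|_{F'})\,H_{\pi,w}(X)=\pi(w)R_F(w).$$
As in \cite[\S3.3]{LMR}, we conclude that
\begin{equation}\label{cwx}
H_{\pi,w}(X)=c_{w,X}\,\pi(w),
\end{equation}
where $c_{w,X}$ is the same for all tangent vectors $\pi$.

For $([u],[v])\in\PP^{n-1}\times\PP^{n-1}$, put
$$L=L_{u,v}=\{x\in W\mid A(x)u=0,\ v^tA(x)=0\}.$$
These are at most $2n-1$ independent conditions, so $\dim\PP L\ge N-2n\ge1$. On $L$ we have $\adj A(x)=\phi(x)\,uv^t$ for a form $\phi$ of degree $n-1$. The zero set of $\phi$ is $\PP L\cap Y$.

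\begin{lemma}\label{fiber}
If $L$ meets $Z^\circ$, then $\phi$ divides $\pi|_L$.
\end{lemma}

\begin{proof}
Along $L$ we have $dP_x=\phi(x)\,\xi$, where $\xi=v^tA(\cdot)u\in W^*$ is constant. Let $w\in L\cap Z^\circ$, so that $\phi(w)\ne0$. Let $X\in L$ satisfy $d\phi_w(X)=0$. Differentiating $dP=\phi\,\xi$ along $X$ shows that $X\in\ker H_{P,w}$. For any function $\psi$ on $L$ that is regular at $w$, the Leibniz rule gives
\begin{equation}\label{leibniz}
H_{\phi\psi,w}(X)=\psi(w)H_{\phi,w}(X)+\phi(w)H_{\psi,w}(X).
\end{equation}

Choose a linear form $\ell$ and an entry of $\adj A$, both nonzero at $w$. Their product lies in $T_A$, so it satisfies \eqref{cwx}. Its restriction to $L$ is a nonzero multiple of $\ell\phi$. By \eqref{leibniz}, this forces $c_{w,X}=H_{\phi,w}(X)/\phi(w)$.

Now take $\psi=\pi|_L/\phi$. Comparing \eqref{cwx} with \eqref{leibniz}, we find that $H_{\psi,w}$ vanishes on the hyperplane $\ker d\phi_w\subset L$. Since $\psi$ is homogeneous of degree one, $w$ lies in the kernel of $H_{\psi,w}$. Also $d\phi_w(w)=(n-1)\phi(w)\ne0$. Hence $H_{\psi,w}=0$. This holds on a dense open subset of $L$, so $\psi$ is linear.
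\end{proof}

The Gauss map of $Z(P)$ factors through the map sending $w\in Z^\circ$ to the right and left kernels of $A(w)$. By \eqref{dualdet}, the latter map dominates $\PP^{n-1}\times\PP^{n-1}$. So Lemma \ref{fiber} applies for all $([u],[v])$ in a dense open set $U$. Consider
$$\Phi=\{([x],[u],[v])\mid ([u],[v])\in U,\ [x]\in\PP L_{u,v}\cap Y\}.$$
By the lemma, $\pi(x)=0$ on $\Phi$. Each fiber of $\Phi\to U$ is a nonempty hypersurface in $\PP L_{u,v}$, so
$$\dim\Phi\ge(2n-2)+(N-2n-1)=N-3.$$

On the other hand, the fiber of $\Phi$ over a point $[x]$ of corank $c$ has dimension at most $2c-2$. The points of corank $c\ge3$ thus contribute dimension at most $N-1-c^2+2c-2\le N-6$. Since $N\ge7$, the variety $Y$ is irreducible of dimension $N-5$. If $\pi$ did not vanish on $Y$, the points of corank two would contribute dimension at most $(N-6)+2=N-4$. This contradicts $\dim\Phi\ge N-3$, and proves Theorem \ref{equations}(1).\qed

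\subsection{The full Hessian and immanants}

Let $W=M_n$ and put $Q(P)=\det H_P$. At the identity matrix, the Hessian $H$ of $\tdet_n$ and its inverse have entries
\begin{equation}\label{hess}
H_{ij,kl}=\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk},\qquad
(H^{-1})_{ij,kl}=\tfrac1{n-1}\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}.
\end{equation}
So $Q(\tdet_n)$ is a nonzero semi-invariant of $GL_n\times GL_n$ of degree $n^2(n-2)$. This recovers the classical fact that it is a multiple of $\tdet_n^{\,n^2-2n}$. The equations
\begin{equation}\label{neweq}
P(x)\,\partial_yQ(P)(x)-(n^2-2n)\,Q(P)(x)\,\partial_yP(x)=0,\qquad x,y\in W,
\end{equation}
therefore hold on the orbit closure. They have degree $n^2+1$ in $P$.

The left side of \eqref{neweq} is $SL(W)$-equivariant. It has degree $n^3-2n^2+n-1$ in $x$ and degree one in $y$. By Euler's formula it vanishes for $y=x$. Hence the equations, which are nonzero by the computation below, span an irreducible module of highest weight $(n^3-2n^2+n-2)\omega_1+\omega_2$.

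The form $P=\tdet_n+\ep\pi$ satisfies \eqref{neweq} exactly when $Q(P)/P^{n^2-2n}$ is constant on $W$. Taking the coefficient of $\ep$, this means that
\begin{equation}\label{eigen}
\Delta\pi-(n^2-2n)\pi\in\CC\tdet_n,\qquad\text{where }\ \Delta\pi=\tdet_n\cdot\tr(H_{\tdet_n}^{-1}H_\pi).
\end{equation}

The operator $\Delta$ acts on $\CC[GL_n]$ and commutes with $GL_n\times GL_n$. That ring is multiplicity free. So $\Delta$ is a scalar on each summand of the Cauchy decomposition
$$S^nW^*=\bigoplus_{|\lambda|=n}E_\lambda,\qquad E_\lambda\simeq S_\lambda\CC^n\otimes (S_\lambda\CC^n)^* .$$
Following \cite[\S3.4]{LMR}, we test on the immanant
$$IM_\lambda=\sum_{\sigma\in\mathfrak S_n}\chi_\lambda(\sigma)\,x_{1\sigma(1)}\cdots x_{n\sigma(n)}\in E_\lambda .$$
Its value at the identity matrix is $\chi_\lambda(1)$. By \eqref{hess}, the value of $\Delta IM_\lambda$ there is $n\chi_\lambda(1)-n(n-1)\chi_\lambda((12))$.

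Frobenius' formula \cite[I.7]{Mac} states that $\binom n2\chi_\lambda((12))/\chi_\lambda(1)=\mathrm{ct}(\lambda)$, the sum of $j-i$ over the boxes $(i,j)$ of $\lambda$. Hence $\Delta$ acts on $E_\lambda$ by
$$n-2\,\mathrm{ct}(\lambda).$$
For $\lambda=(2,1^{n-2})$ this equals $n^2-2n$. The function $\mathrm{ct}$ is strictly increasing in the dominance order, and every $\lambda\ne(1^n)$ dominates $(2,1^{n-2})$. So the solution space of \eqref{eigen} is $E_{(1^n)}\oplus E_{(2,1^{n-2})}$.

Both partitions have at least $n-1$ parts, so these forms vanish on $\Sigma_{n-2}$. By \eqref{TA}, this proves Theorem \ref{equations}(2).\qed

\subsection{Equations from five variables}

Put
$$d=5n-9,\qquad \delta=\frac{n^2(n^2-1)}{12},\qquad q=\binom{d+4}{4}-\delta+1 .$$
The number $\delta$ is the degree of $\PP\Sigma_{n-2}$ \cite[\S14.4]{Fulton}. For a linear map $\iota:\CC^5\to W$, let $p=P\circ\iota$, a form in $x_0,\dots,x_4$. Consider the linear map
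$$J_p:\big(\CC[x]_{d-n+1}\big)^{\oplus5}\to\CC[x]_d,\qquad (a_0,\dots,a_4)\mapsto\sum_i a_i\,\partial_ip .$$
Our equations are the $q\times q$ minors of $J_p$, for all $\iota$. They have degree $q=O(n^4)$ in $P$.

Let $P=P_A$, with $A$ and $\iota$ general. By Lemma \ref{strata} and \eqref{schur}, the singularities of $Z(p)\subset\PP^4$ are $\delta$ ordinary double points $y_1,\dots,y_\delta$. They are the points of $\iota^{-1}(Y)$. The section of $Z(p)$ by $x_0=0$ is smooth, so we may normalize $x_0(y_i)=1$. Let $\pi\in S^nW^*$, write $\bar\pi=\pi\circ\iota$, and put $R=\CC[\ep]$ and $p_\ep=p+\ep\bar\pi$.

\begin{lemma}\label{coker}
As an $R$-module,
$\coker J_{p_\ep}\simeq\bigoplus_{i=1}^{\delta}R/(\ep\,\bar\pi(y_i))$.
\end{lemma}

\begin{proof}
Since the section $x_0=0$ is smooth, $x_0,\partial_1p,\dots,\partial_4p$ is a regular sequence. Hence
$$\mathcal B=R[x]/(\partial_1p_\ep,\dots,\partial_4p_\ep)$$
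is a free graded $R[x_0]$-module, with generators of degree at most $4(n-2)$. So for $h\ge4n-8$, the natural map from $\mathcal B_h$ to $\overline{\mathcal B}=\mathcal B/(x_0-1)$ is an isomorphism. This applies to $h=d$ and to $h=d-n+1=4n-8$. Euler's formula gives $\partial_0p_\ep=np_\ep$ in $\overline{\mathcal B}$. Therefore
$$\coker J_{p_\ep}\simeq\overline{\mathcal B}/(p_\ep).$$

The algebra $\overline{\mathcal B}$ is finite and free over $R$. It is the product of its localizations at the critical points of $p(1,x_1,\dots,x_4)$. At a critical point off $Z(p)$, the element $p_\ep$ is a unit. The remaining critical points are the $y_i$, and they are nondegenerate. So the factor at $y_i$ is $R$, given by evaluation at a point $y_i+\ep y_i'$. The value of $p_\ep$ at that point is $\ep\bar\pi(y_i)$.
\end{proof}

The $q\times q$ minors of $J_{p_\ep}$ generate the Fitting ideal of index $\delta-1$ of its cokernel. By Lemma \ref{coker}, this ideal is
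$$(\ep\bar\pi(y_1),\dots,\ep\bar\pi(y_\delta)).$$
Taking $\pi=0$ shows that the equations vanish on $Det_{n,N}$. If $P_A+\ep\pi$ satisfies them, then $\pi$ vanishes at the points $\iota(y_i)$ for general $\iota$. These points are dense in $Y$, so $\pi\in T_A$ by \eqref{TA}. This proves Theorem \ref{equations}(3).\qed

\end{document}
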